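\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\jb}[1]{\langle#1\rangle}

\title{Convergence and blowup of the Toda flow for arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Toda flow of Luo, Sun and Wang on a closed surface, for all parameters $\rho\in(0,4\pi]^N$. Under the Jost--Lin--Wang condition we prove that the flow converges for every admissible initial datum, whatever the rank and the number of critical parameters. Convergence was known for one critical parameter and a suitably chosen datum.

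Without that condition, and for prescribed functions of arbitrary sign, a divergent trajectory accumulates at a solution of a shadow system at which the Jost--Lin--Wang quantities are nonpositive. Conversely, every nondegenerate shadow solution at which they are negative is the limit of a trajectory, and we compute its blowup rate. In the nondegenerate case this gives a necessary and sufficient condition for all trajectories to converge.

\medskip\noindent
\emph{Keywords:} Toda flow, global convergence, blowup analysis, shadow system.\quad
\emph{MSC 2020:} 35B33, 35B44, 58J35.
\end{abstract}

\section{Introduction}

Let $\Sigma$ be a closed connected Riemannian surface with Gaussian curvature $\kappa$, and let $I=\{1,\dots,N\}$. Let $A=(a_{ij})$ be the Cartan matrix of $\mathrm{SU}(N+1)$, so that $a_{ii}=2$, $a_{ij}=-1$ if $|i-j|=1$, and $a_{ij}=0$ otherwise. Write $A^{-1}=(a^{ij})$. We fix $h_i,Q_i\in C^\infty(\Sigma)$ and assume throughout that
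\[
\max_\Sigma h_i>0,\qquad \rho_i:=\int Q_i\in(0,4\pi],\qquad i\in I.
\]
We call $u\in C^\infty(\Sigma,\R^N)$ \emph{admissible} if $\int h_ie^{u_i}>0$ for all $i$. The Toda system
\begin{equation}\label{system}
-\Delta u_i=\sum_ja_{ij}\Big(\frac{\rho_jh_je^{u_j}}{\int h_je^{u_j}}-Q_j\Big),\qquad i\in I,
\end{equation}
arises for holomorphic curves in $\mathbb{CP}^N$ and in non-abelian Chern--Simons theory. It is the Euler--Lagrange system of
\[
J(u)=\frac12\sum_{i,j}a^{ij}\int\langle\nabla u_i,\nabla u_j\rangle+\sum_i\Big(\int Q_iu_i-\rho_i\ln\int h_ie^{u_i}\Big).
\]
By the inequality of Jost and Wang \cite{JW}, our range of $\rho$ is exactly the range of positive parameters in which $J$ is bounded below. An index $k$ is \emph{critical} if $\rho_k=4\pi$. Luo, Sun and Wang \cite{LSW} introduced the \emph{Toda flow}
\begin{equation}\label{flow}
\partial_te^{u_i}=\sum_ja^{ij}\Delta u_j+\frac{\rho_ih_ie^{u_i}}{\int h_ie^{u_i}}-Q_i,\qquad i\in I.
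\end{equation}
They proved that it exists for all time from every admissible datum, and that it converges if no index is critical.

\subsection{Motivations}

At a critical index the relevant quantity is
\[
L_k=\Delta\ln h_k+\sum_ja_{kj}Q_j-2\kappa\qquad\text{on }\{h_k>0\}.
\]
For $N=1$ it goes back to Ding, Jost, Li and Wang \cite{DJLW}. For $N=2$, Jost, Lin and Wang \cite{JLW} and Li and Li \cite{LL} found minimizers of $J$ when $L_k>0$ at the critical indices. Sun and Zhu \cite{SZ1,SZ2} removed the assumption $h_i>0$ from these results.

The scalar flow was studied by Cast\'eras \cite{Cas} and, in the critical case, in \cite{LZ,SZ,LX}. For systems, the main theorem of \cite{LSW} says that if exactly one index $k$ is critical and $L_k>0$ on $\{h_k>0\}$, then \emph{there exists} a datum for which \eqref{flow} converges. The method is to start below the least energy at which blowup can occur, so it gives no information on data of higher energy. For $N=1$ and $h>0$, Bi and Li \cite[Theorem 1.3]{BL} treat arbitrary data under the additional assumption that the energy of a bubble does not depend on its location. On the round sphere, Struwe \cite{Str} described concentrating trajectories by a finite-dimensional shadow flow.

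We ask for which $h_i$ and $Q_i$ every trajectory of \eqref{flow} converges, and what happens otherwise.

\subsection{Main results}

\begin{theorem}\label{thm1}
Suppose that $L_k>0$ on $\{h_k>0\}$ for every critical index $k$. Then, for every admissible initial datum, the Toda flow converges smoothly to a solution of \eqref{system}. Moreover, $J$ attains its infimum.
\end{theorem}

This applies, for example, on a hyperbolic surface with $h_i=1$ and $Q_i=4\pi/|\Sigma|$, where all $N$ indices are critical. To our knowledge, even the existence of a minimizer is new when $N\ge3$ and several indices are critical.

The hypothesis of Theorem \ref{thm1}, like that of \cite{LSW}, in fact forces $h_k\ge0$ for critical $k$. Indeed, it makes $\ln\max\{h_k,0\}$ locally the sum of a subharmonic and a smooth function, so this function cannot equal $-\infty$ on an open set. To allow a change of sign, the condition must be imposed only where blowup can occur.

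For critical $k$, let $\Gamma_k(\cdot,p)$ be the mean-zero solution of $-\Delta\Gamma_k=4\pi\delta_p-Q_k$. A \emph{configuration} $(I_0,p,H)$ consists of
\begin{itemize}
\item a set $I_0$ of critical indices, with complement $I_1=I\setminus I_0$;
\item points $p_k$, $k\in I_0$, with $h_k(p_k)>0$, and with $p_k\ne p_l$ if $|k-l|=1$;
\item mean-zero functions $H_i\in H^1(\Sigma)$, $i\in I_1$.
\end{itemize}
We put $H_k=\Gamma_k(\cdot,p_k)$ for $k\in I_0$ and $G_i=\sum_ja_{ij}H_j$ for $i\in I$, and we require $\int h_ie^{G_i}>0$ for $i\in I_1$. A sequence $u^n$ \emph{tends to} the configuration if $u^n-\bar u^n\to G$ in $L^1$ and $e^{u^n_k}/\int e^{u^n_k}\rightharpoonup\delta_{p_k}$ for $k\in I_0$. A \emph{shadow solution} is a configuration with $I_0\neq\emptyset$ such that
\begin{align}
-\Delta H_i&=\frac{\rho_ih_ie^{G_i}}{\int h_ie^{G_i}}-Q_i,&& i\in I_1,\label{S1}\\
b_k&:=\nabla\big(\ln h_k+G_k+4\ln d(\cdot,p_k)\big)(p_k)=0,&& k\in I_0.\label{S2}
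\end{align}
Since $e^{-\Gamma_k(x,p)}$ is smooth in both variables, solutions of \eqref{S1} are smooth. For $N=2$ and one bubble, this is the shadow system of Lin, Wei and Yang \cite{LWY}.

\begin{theorem}\label{thm2}
For every admissible initial datum, the Toda flow satisfies $\max_\Sigma e^{u_i(t)}\le Ct\ln t$ for $t\ge2$ and $i\in I$, and one of the following holds.
\begin{enumerate}
\item[(i)] It converges smoothly to a solution of \eqref{system}.
\item[(ii)] Along some sequence $t_n\to\infty$, it tends to a shadow solution with $L_k(p_k)\le0$ for all $k\in I_0$.
\end{enumerate}
If there is no shadow solution as in (ii), then $J$ attains its infimum.
\end{theorem}

Theorem \ref{thm1} is an immediate consequence. The shadow solutions with a given $I_0$ are the critical points of the functional $\cF(p,H)$ defined in \eqref{F}. We call one \emph{nondegenerate} if the Hessians of $\cF$ and of $\cF(p,\cdot)$ are both invertible there.

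\begin{theorem}\label{thm3}
Let $(I_0,p^*,H^*)$ be a nondegenerate shadow solution with $L_k(p_k^*)<0$ for all $k\in I_0$. Then some trajectory of the Toda flow tends to it as $t\to\infty$, and
\[
\lim_{t\to\infty}\frac{\max_\Sigma e^{u_k(t)}}{t\ln t}=-3L_k(p_k^*),\qquad k\in I_0.
\]
\end{theorem}

\begin{cor}
Suppose that every shadow solution is nondegenerate and has $L_k(p_k)\ne0$ for all $k\in I_0$. Then the Toda flow converges for every admissible datum if and only if every shadow solution has $L_k(p_k)>0$ for at least one $k\in I_0$.
\end{cor}

\begin{rem}
In the following examples $N=1$. In (a) and (b), $\Sigma$ is a flat torus of area one, $Q=4\pi$, and $h_0=e^{-\Gamma(\cdot,0)}$.

(a) For small $c>0$, the function $h=h_0-c$ changes sign. The shadow solutions are its critical points in $\{h>0\}$, and there $L=8\pi-4\pi h_0/(h_0-c)>0$. So all trajectories converge.

(b) For $h=h_0^2$ we have $L=0$ on $\{h>0\}$, and \eqref{system} becomes $\Delta v+e^v=8\pi\delta_0$. On a rectangular torus this equation has no solution \cite{LW}. So $L_k>0$ cannot be weakened to $L_k\ge0$ in Theorem \ref{thm1}.

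(c) On the round sphere with $Q=1$ and $h=x_3$, the north pole is a nondegenerate shadow solution with $L=-2$. So the bound $t\ln t$ is optimal.
\end{rem}

\begin{rem}
We do not decide which shadow solutions are limits of trajectories when they are degenerate or some $L_k(p_k)$ vanishes. The sign criterion is in the spirit of Bahri's critical points at infinity \cite{Bah}. Ahmedou, Fey, Hu and Zhang \cite{AFHZ} obtained a classification of this kind for a specially constructed pseudogradient of Liouville systems with nonnegative coupling coefficients. That class excludes the Cartan matrices with $N\ge2$.
\end{rem}

\subsection{Strategy of proof}

We attach a concentration scale $\eps_k$ to each component and put $T_k=1/(\eps_k^2\ln\eps_k^{-1})$. With $E=-dJ/dt$, the main estimate (Proposition \ref{key}) is
\[
\frac{dT_k}{dt}=-\frac{6\pi}{\int e^{u_k}}\big(L_k(p_k)+|b_k|^2+o(1)\big)+O(T_kE)
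\]
when $u_k$ concentrates near $p_k$. The error does not involve the scales of the other components, and $E$ is integrable in time. Hence a bubble spreads out wherever $L_k>0$, at every energy level.

The estimate comes from a Pohozaev identity. This parallels Struwe's use of the Kazdan--Warner identity \cite{Str} and the sharp estimates of Chen and Lin \cite{CLin} for exact solutions. Theorem \ref{thm2} follows by averaging in time, and Theorem \ref{thm3} by a topological argument on a disc of initial data.

\subsection{Notations}

Integrals of functions on $\Sigma$ are taken with respect to the area $d\mu_\Sigma$, and $\bar w$ is the mean of $w$. Integrals of functions on $\R^2$ are Lebesgue integrals, $\Delta_0$ is the Euclidean Laplacian, and $\jb y=(1+|y|^2)^{1/2}$. Quantities with index $0$ or $N+1$ are zero. For admissible $u$ we set
\begin{gather*}
U_i=\sum_ja^{ij}(u_j-\bar u_j),\qquad \lambda_i=\frac{\rho_i}{\int h_ie^{u_i}},\qquad \nu_i=Q_i-\Delta U_i,\\
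f_i=\lambda_ih_i-e^{-u_i}\nu_i,\qquad E=\sum_i\int f_i^2e^{u_i}.
\end{gather*}
Then $\int\nu_i=\rho_i$ and $\int f_ie^{u_i}=0$, the flow reads $\partial_tu_i=f_i$, and
\begin{equation}\label{uU}
u_i=\bar u_i+2U_i-U_{i-1}-U_{i+1}.
\end{equation}
Given $M_i>0$ and $C_0$, let $\cA$ be the set of admissible $u$ with $\int e^{u_i}=M_i$ for all $i$ and $J(u)\le C_0$. Constants may depend on $\cA$.

\section{A priori estimates}

We use two facts from \cite[Sections 2--4]{LSW}.
\begin{enumerate}
\item[(F1)] Each admissible datum has a unique global smooth trajectory. It preserves $\int e^{u_i}$ and satisfies $dJ/dt=-E$, so $\cA$ is invariant. By the a priori estimates there and uniqueness, it depends continuously on the datum on compact time intervals.
\item[(F2)] A trajectory that is bounded in $H^1$ converges smoothly to a solution of \eqref{system}.
\end{enumerate}
The next two lemmas are also essentially in \cite[Section 5]{LSW}. We include the short proofs because we need the estimates uniformly on $\cA$.

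Let $J_0$ be the functional $J$ with every $h_i$ replaced by $1$. The Jost--Wang inequality \cite[Theorem 1.3]{JW} says that $J_0$ is bounded below on $H^1(\Sigma,\R^N)$ if $Q_i=4\pi/|\Sigma|$. Jensen's inequality and a translation of $u$ by a fixed smooth function give the same for our $Q_i$.

\begin{lem}
On $\cA$ we have $|J|+|J_0|\le C$ and $C^{-1}\le\lambda_i\le C$. Moreover,
\begin{equation}\label{MT}
\rho_i\ln\int e^we^{u_i}\le\frac{a^{ii}}2\int|\nabla w|^2+\int w\nu_i+C\qquad\text{for all }w\in H^1(\Sigma).
\end{equation}
\end{lem}

\begin{proof}
We have $J=J_0+\sum_i\rho_i\ln(\lambda_iM_i/\rho_i)$, and each term on the right is bounded below. This gives the first claims. Adding $w$ to $u_i$ therefore lowers $J_0$ by at most $C$, which is \eqref{MT}.
\end{proof}

\begin{lem}\label{decay}
Along a trajectory in $\cA$,
\[
\arctan E(t)\le\arctan E(s)+C\int_s^tE\qquad(s\le t).
\]
In particular, since $\int_0^\infty E<\infty$, we have $E(t)\to0$.
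\end{lem}

\begin{proof}
Apply \eqref{MT} to $\pm(w-\rho_i^{-1}\int w\nu_i)/\|\nabla w\|_2$. This gives $\|w\|_{L^6(e^{u_i})}\le C\|\nabla w\|_2+C|\int w\nu_i|$, and hence
\[
\|f_i\|_{L^6(e^{u_i})}\le C(\|\nabla f_i\|_2+\sqrt E+E).
\]
Differentiating \eqref{flow}, we obtain
\[
\frac{dE}{dt}=-2\sum_{i,j}a^{ij}\int\langle\nabla f_i,\nabla f_j\rangle+\sum_i\Big[2\lambda_i\int h_if_i^2e^{u_i}-\frac{2\lambda_i^2}{\rho_i}\Big(\int h_if_ie^{u_i}\Big)^2-\int f_i^3e^{u_i}\Big].
\]
For any $\eta>0$, the cubic term is at most $\|f_i\|_{L^6(e^{u_i})}^{3/2}E^{3/4}\le\eta\|f_i\|_{L^6(e^{u_i})}^2+C_\eta E^3$. Hence $dE/dt\le CE(1+E^2)$.
\end{proof}

\begin{lem}\label{LS}
If $u(t_n)\le C$ along some sequence $t_n\to\infty$, then the flow converges smoothly.
\end{lem}

\begin{proof}
At the times $t_n$ the $\nu_i$ are bounded in $L^2$, so $u(t_n)$ is bounded in $H^2$. A subsequence converges uniformly, and then in $H^2$ because $E\to0$, to a solution $u_\infty$. The \L ojasiewicz--Simon inequality (\cite{FM}, applied to $J$ in \cite[Section 4]{LSW}) gives $\theta\in[\frac12,1)$ and an $H^2$-ball about $u_\infty$ on which $|J(u)-J(u_\infty)|^\theta\le C\sqrt E$. As long as the flow stays in this ball after $t_n$,
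\begin{gather*}
\|u(t)-u(t_n)\|_2\le C\int_{t_n}^t\sqrt E\le C\big(J(u(t_n))-J(u_\infty)\big)^{1-\theta},\\
\|u(t)-u_\infty\|_{H^2}\le C\big(\|u(t)-u_\infty\|_2+\sqrt{E(t)}\big).
\end{gather*}
By Lemma \ref{decay}, for large $n$ the flow never leaves the ball. Now apply (F2).
\end{proof}

\section{Blowup analysis}

In this section and the next, $u=u^n\in\cA$ is a sequence with $E\to0$. We omit the index $n$ and pass to subsequences freely. Constants may depend on the subsequence. Note that $\|f_ie^{u_i}\|_1\to0$, and that $\bar u_i\le C$ by Jensen's inequality.

We use the Brezis--Merle estimate \cite{BM} in the following form. Suppose that $\omega_n$ is bounded in $L^1$ and that the weak limit of $\omega_n^+$ has no atom in an open set $\Omega$. Then the exponential of the Green potential of $\omega_n$ is bounded in $L^q_{loc}(\Omega)$ for every $q<\infty$.

\begin{lem}\label{conc}
A subsequence tends to a configuration $(I_0,p,H)$ satisfying \eqref{S1}, possibly with $I_0=\emptyset$. Put $\Omega_i=\Sigma\setminus\{p_i\}$ for $i\in I_0$ and $\Omega_i=\Sigma$ for $i\in I_1$. Then, locally in $\Omega_i$:
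\begin{itemize}
\item $e^{u_i-\bar u_i}$ is bounded in every $L^q$, $q<\infty$, and $\nu_i$ is bounded in $L^{3/2}$;
\item $U_i\to H_i$ uniformly and in $H^1$.
\end{itemize}
Moreover, $\bar u_i$ converges for $i\in I_1$, and $\lambda_kh_k(p_k)\to4\pi/M_k$ for $k\in I_0$.
\end{lem}

\begin{proof}
\emph{Step 1: an atom carries all the mass.} Let $e^{u_i}d\mu_\Sigma\rightharpoonup\mu_i$ and $\lambda_i\to\lambda_i^\infty$. Suppose that $m=\mu_i(\{q\})>0$. Choose Lipschitz cutoffs $0\le\zeta_j\le1$ with $\zeta_j(q)=1$, supports shrinking to $q$, and $\|\nabla\zeta_j\|_2\to0$. Put $w=s\zeta_j$ in \eqref{MT}, and let $n\to\infty$ and then $j\to\infty$. We get
\[
\rho_i\ln(M_i-m+me^s)\le\lambda_i^\infty h_i(q)\,m\,s+C\qquad\text{for all }s\in\R.
\]
Letting $s\to+\infty$ gives $\lambda_i^\infty h_i(q)m\ge\rho_i$. Letting $s\to-\infty$ then gives $m=M_i$. Let $I_0$ be the set of $k$ for which $\mu_k=M_k\delta_{p_k}$. For these, $\lambda_k^\infty h_k(p_k)M_k=\rho_k$, so $h_k(p_k)>0$. The other $\mu_i$ have no atoms.

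\emph{Step 2: convergence.} The limit of $\nu_i^-$ has no atoms, and the limit of $\nu_i^+$ has none in $\Omega_i$. Thus, for every $q$, $e^{-U_i}$ is bounded in $L^q(\Sigma)$ and $e^{U_i}$ is bounded in $L^q_{loc}(\Omega_i)$. By \eqref{uU}, $e^{u_i-\bar u_i}$ is bounded in $L^q_{loc}(\Omega_i)$. By H\"older's inequality, $\nu_i$ is bounded in $L^{3/2}_{loc}(\Omega_i)$.

Elliptic estimates now give $U_i\to H_i$ as stated, and also in $L^1(\Sigma)$. For $k\in I_0$ we have $-\Delta H_k=\rho_k\delta_{p_k}-Q_k$. For $i\in I_1$ we have $e^{u_i-\bar u_i}\to e^{G_i}$ in every $L^q$. Hence $\bar u_i$ converges, \eqref{S1} holds, and $H_i\in C^1$.

\emph{Step 3: a dilation.} It remains to show that the indices in $I_0$ are critical and that adjacent ones have different points. Fix one of the points $p_k$ and call it $q$. Put $\sigma_i=\rho_i$ if $i\in I_0$ and $p_i=q$, and $\sigma_i=0$ otherwise. Put $\gamma=A\sigma/2\pi$. On a small isothermal disc $B_{3r}$ about $q$ we have $G_i=-\gamma_i\ln|x|+\tilde G_i$ with $\tilde G_i\in C^1$. Let $\chi$ be a cutoff supported in $B_{2r}$ and equal to $1$ on $B_r$. For $\Lambda>1$ define
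\[
\tilde u_i=(1-\chi)u_i+\chi\,\big(u_i(x/\Lambda)-\gamma_i\ln\Lambda\big).
\]
Then $\tilde u_i-u_i\to\chi(\tilde G_i(x/\Lambda)-\tilde G_i(x))$ in $L^1$ and in $H^1(B_{2r}\setminus B_r)$. This limit is bounded in $C^1$ independently of $\Lambda$.

We compare $J_0(\tilde u)$ with $J_0(u)$ as $n\to\infty$, up to errors bounded independently of $\Lambda$. The linear terms do not change. By conformal invariance, the Dirichlet term loses the energy of $G$ on $B_r\setminus B_{r/\Lambda}$, which is $\frac1{4\pi}\sigma^TA\sigma\ln\Lambda$. If $\sigma_i>0$, then $\int e^{\tilde u_i}\ge c\Lambda^{2-\gamma_i}$. If $\sigma_i=0$, then $\int e^{\tilde u_i}\ge c$, because $\mu_i$ charges the complement of $\overline B_{2r}$. Therefore
\[
-C\le\limsup_{n\to\infty}J_0(\tilde u)\le C+\Big(\frac{\sigma^TA\sigma}{4\pi}-2\sum_i\sigma_i\Big)\ln\Lambda .
\]
The coefficient of $\ln\Lambda$ must be nonnegative. This means that
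\[
\sum_i\sigma_i(4\pi-\sigma_i)+\sum_i\sigma_i\sigma_{i+1}\le0.
\]
Every term is nonnegative, so $\sigma_i\in\{0,4\pi\}$ and $\sigma_i\sigma_{i+1}=0$.
\end{proof}

We now define the scale of a component. Fix a smooth function $D:\Sigma\times\Sigma\to[0,\frac19]$ that equals $d^2$ near the diagonal and is positive off the diagonal. Put
\[
\cZ_{\xi,\eps}=\frac{\eps^2-D(\cdot,\xi)}{\eps^2+D(\cdot,\xi)},\qquad\text{so that}\qquad\eps\,\partial_\eps\cZ_{\xi,\eps}=1-\cZ_{\xi,\eps}^2.
\]
For each $\xi$, the function $\eps\mapsto\int\cZ_{\xi,\eps}e^{u_k}$ has exactly one zero. This zero is at most $\frac13$ and depends smoothly on $\xi$. Its minimum over $\xi$ is the \emph{scale} $\eps_k$, and any minimizer $\xi_k$ is a \emph{centre}. Thus
\begin{equation}\label{centre}
\int\cZ_{\xi,\eps_k}e^{u_k}\le0\quad\text{for all }\xi\in\Sigma,\quad\text{with equality at }\xi=\xi_k.
\end{equation}
At least a third of the mass lies in $\{D(\cdot,\xi_k)\le3\eps_k^2\}$. It follows that $\eps_i\ge c$ for $i\in I_1$, while $\eps_k\to0$ and $\xi_k\to p_k$ for $k\in I_0$.

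Fix $k\in I_0$ and write $\eps=\eps_k$, $\xi=\xi_k$. Translate and dilate a fixed isothermal chart so that $\xi$ is the origin and the metric is $e^{2\psi}|dx|^2$ with $\psi(0)=0$. Fix $r$ so small that $B_{4r}$ stays away from $\{h_k\le0\}$ and from all $p_l\ne p_k$. Let $\chi$ be a cutoff as above. Define $P$ on $\R^2$, and $w$ on $B_{4r}$ together with a constant $c_n$, by
\[
P(x)=-\frac1\pi\int\ln|x-z|\,(\chi\nu_k)(z)\,d\mu_\Sigma(z),\qquad 2\lambda_kh_ke^{u_k+2\psi}=e^{P+w+c_n},\qquad w(0)=0.
\]
Since $\Delta u_k=\sum_ja_{kj}(Q_j-\nu_j)$ and $\Delta_0\psi=-\kappa e^{2\psi}$, we have
\begin{equation}\label{w}
\Delta_0w=e^{2\psi}\big(L_k+\nu_{k-1}+\nu_{k+1}-2(1-\chi)\nu_k\big).
\end{equation}
The right side is bounded in $L^{3/2}(B_{4r})$ by Lemma \ref{conc}. So $w$ converges uniformly on $B_{3r}$ to $\ln h_k+G_k+2\psi+4\ln|x|+\text{const}$. The gradient of this limit at $0$ is $b_k$, because $4\ln d(x,0)=4\ln|x|+2\psi(x)+O(|x|^2)$.

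In the variable $y=x/\eps$, put
\[
v(y)=P(\eps y)+c_n+2\ln\eps,\qquad K(y)=(\chi e^w)(\eps y),\qquad F(y)=\frac{f_k}{\lambda_kh_k}(\eps y),\qquad\omega=K(1-F)e^v.
\]
Then $K$ is bounded, $K\to1$ locally uniformly, and
\begin{equation}\label{resc}
\begin{gathered}
Ke^vdy=2\chi\lambda_kh_ke^{u_k}d\mu_\Sigma,\qquad KFe^vdy=2\chi f_ke^{u_k}d\mu_\Sigma,\\
v=-\frac1{2\pi}\ln|\cdot|*\omega+\text{const},\qquad\int KF^2e^v\le CE.
\end{gathered}
\end{equation}
Both $m:=\int\omega$ and $\int|\omega|$ tend to $8\pi$. Set
\[
V=\ln\frac8{\jb y^4},\qquad\|g\|_*=\|\jb yg\|_{L^{3/2}(\R^2)},\qquad\cP g(y)=-\frac1{2\pi}\int\ln\frac{|y-z|}{\jb y}\,g(z)\,dz.
\]
Splitting at $|z|=|y|/2$ shows that $\int\big|\ln\frac{|y-z|}{\jb y}\big|^3\jb z^{-3}dz\le C\jb y^{-1}$. By H\"older's inequality,
\begin{equation}\label{pot}
|\cP g(y)|\le C\jb y^{-1/3}\|g\|_*,\qquad\|g\|_1\le C\|g\|_*.
\end{equation}
By \eqref{resc},
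\begin{equation}\label{phi}
\phi:=v-V+\frac{m-8\pi}{2\pi}\ln\jb y=\cP(\omega-e^V)+\text{const}.
\end{equation}

\begin{lem}\label{profile}
For $k\in I_0$ we have $\|\phi\|_\infty\to0$, $|m-8\pi|\le C\eps(\eps+\sqrt E)$, and
\begin{equation}\label{max}
\max_\Sigma e^{u_k}=(1+o(1))\frac{M_k}{\pi\eps_k^2}.
\end{equation}
For every $i\in I$,
\begin{equation}\label{point}
U_i=-\ln\big(\eps_i^2+D(\cdot,\xi_i)\big)+O(1),\qquad e^{u_i}\le\frac{C\eps_i^2}{(\eps_i^2+D(\cdot,\xi_i))^2}.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: local convergence.} Let $\tilde\mu$ be the vague limit of $Ke^vdy$. By \eqref{centre},
\begin{equation}\label{half}
\int\jb{y-z}^{-2}d\tilde\mu(y)\le4\pi\quad\text{for all }z\in\R^2,\quad\text{with equality at }z=0.
\end{equation}
Inequality \eqref{MT} is conformally invariant. So Step 1 of Lemma \ref{conc}, with cutoffs $\zeta_j(x/\eps)$, shows that an atom of $\tilde\mu$ would have mass $8\pi$. This is excluded by \eqref{half}.

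Let $\hat v$ be the mean of $v$ on the unit disc. By \eqref{resc} and the Brezis--Merle estimate, $e^{|v-\hat v|}$ is bounded in every $L^q_{loc}$. Jensen's inequality bounds $\hat v$ above, and $\tilde\mu\ne0$ bounds it below. Hence $\omega$ is bounded in $L^{3/2}_{loc}$, and $v$ converges locally uniformly to a solution of $-\Delta_0v_\infty=e^{v_\infty}$ of finite mass. By Chen and Li \cite{CLi},
\[
e^{v_\infty}=\frac{8s^2}{(s^2+|y-z_0|^2)^2}
\]
for some $s>0$ and $z_0\in\R^2$. The integral in \eqref{half} is then maximal only at $z=z_0$. Its maximum is strictly decreasing in $s$ and equals $4\pi$ for $s=1$. Thus $v_\infty=V$, and $\omega\to e^V$ in $L^{3/2}_{loc}$.

\emph{Step 2: the tail.} Since $\int e^V=8\pi$, we can fix $R\ge1$ such that $\int_{B_R}\omega\ge7\pi$ and $\int_{|z|>R}|\omega|\le\pi$ for large $n$. Let $s\ge2R$ and $y\in A_s=\{s\le|y|\le2s\}$. For $|z|>R$ we have $\big|\ln\frac{|z|}{|y-z|}\big|\le C+\ln s+\ln^+\frac s{|y-z|}$. Therefore
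\[
v(y)=v(0)+\frac1{2\pi}\int\ln\frac{|z|}{|y-z|}\,\omega\,dz\le C-3\ln s+\frac1{2\pi}\int_{|z|>R}\ln^+\frac s{|y-z|}\,|\omega|\,dz.
\]
Jensen's inequality gives $\int_{A_s}e^{3v}\le Cs^{-7}$. By H\"older's inequality and \eqref{resc},
\[
\|\omega\|_{L^{3/2}(A_s)}\le C\|e^{v/2}\|_{L^6(A_s)}\le Cs^{-7/6}.
\]
Summing over dyadic $s$ and using Step 1, we get $\|\omega-e^V\|_*\to0$. Since $\phi(0)\to0$, \eqref{pot} and \eqref{phi} give $\|\phi\|_\infty\to0$.

\emph{Step 3: matching.} On $|x|=r$ we now have $u_k=(\frac m{2\pi}-2)\ln\eps+O(1)$, and also $u_k-\bar u_k=O(1)$. So $\bar u_k=(\frac m{2\pi}-2)\ln\eps+O(1)$. By Lemma \ref{conc},
\[
|m-8\pi|=2\Big|\int(1-\chi)\nu_k\Big|\le Ce^{\bar u_k}+C\sqrt E\,e^{\bar u_k/2}.
\]
This first gives $(m-8\pi)\ln\eps\to0$. It follows that $\bar u_k=2\ln\eps+O(1)$, which gives the stated bound on $m$. It also follows that $v-V\to0$ uniformly on $B_{3r/\eps}$.

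Since $U_{k\pm1}$ is bounded on $B_{3r}$, \eqref{uU} gives the first formula in \eqref{point} for $i=k$. For $i\in I_1$ that formula follows from Lemma \ref{conc}. In particular all $U_i$ are bounded below, and \eqref{uU} gives the second formula. Finally, \eqref{max} follows from $v-V\to0$ and $2\lambda_kh_k(\xi)\to8\pi/M_k$.
\end{proof}

\section{Evolution of the scale}

With $\cZ=\cZ_{\xi_k,\eps_k}$, define
\[
T_k=\frac1{\eps_k^2\ln\eps_k^{-1}},\qquad S_k=\Big(2-\frac1{\ln\eps_k^{-1}}\Big)\,T_k\,\frac{\int\cZ f_ke^{u_k}}{\int(1-\cZ^2)e^{u_k}}.
\]
Along the flow, $\eps_k$ is a minimum of smooth functions of $t$, so it is locally Lipschitz. Wherever it is differentiable, its derivative can be computed with the centre frozen. Hence
\begin{equation}\label{Tdot}
dT_k/dt=S_k\qquad\text{for almost every }t.
\end{equation}

\begin{prop}\label{key}
Let $u^n\in\cA$ and $E\to0$, as in Lemma \ref{conc}, and let $k\in I_0$. Along a subsequence,
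\[
S_k=-\frac{6\pi}{M_k}\big(L_k(p_k)+|b_k|^2+o(1)\big)+O(T_kE).
\]
Moreover, if $E=o(\eps_k^2)$, then $b_k=0$.
\end{prop}

\begin{proof}
Put $\delta=\eps+\sqrt E$ and $Z=(1-|y|^2)/(1+|y|^2)$.

\emph{Step 1: the weight.} By \eqref{point} and \eqref{uU}, the functions $e^{u_{k\pm1}}$ and $(1-\chi)e^{u_k}$ are $O(\eps^2+|x|^2)$ on $B_{4r}$. So \eqref{w} reads
\[
\Delta_0w=e^{2\psi}L_k+g_1+g_2,\qquad|g_1|\le C(\eps^2+|x|^2),\qquad\|g_2\|_2\le C\sqrt E,
\]
where $g_2$ collects the terms containing some $f_j$. Let $w_2$ be the Newtonian potential of $g_2$, normalized by $w_2(0)=0$, and let $w_1=w-w_2$. Then $\|w_2\|_{H^2(B_{3r})}\le C\sqrt E$, the function $w_1$ is bounded in $C^{1,1/2}(B_{2r})$, and $\nabla w_1(0)\to b_k$.

Hence $K(y)=(K_1+K_2)(\eps y)$, where $K_1=\chi e^{w_1}$ is bounded in $C^{1,1/2}$, $K_1(0)=1$, and
\begin{equation}\label{K}
\Delta_0K_1=L_k(\xi)+|\nabla w_1(0)|^2+O(\eps^2+|x|^{1/2})\ \text{ on }B_{2r},\qquad\|K_2\|_{H^2}\le C\sqrt E.
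\end{equation}

\emph{Step 2: distance to the bubble.} We claim that
\begin{equation}\label{lin}
\sup_{\operatorname{supp}K}|v-V|+\|\jb y^{-1}\nabla(v-V)\|_2\le C\delta.
\end{equation}
Write $\omega=e^V(1+\phi)+\mathcal R$. We have $|K-1|\le C(\eps|y|+\sqrt E)$. By Lemma \ref{profile}, $|v-V-\phi|\le C\delta$ on $\operatorname{supp}K$. Therefore
\[
|\mathcal R|\le Ce^V(\delta+\eps|y|+\|\phi\|_\infty^2)+K|F|e^v,\qquad\text{so}\qquad\|\mathcal R\|_*\le C(\delta+\|\phi\|_\infty^2).
\]
For the term with $F$ we used \eqref{resc} and $\jb ye^{V/2}\in L^6$.

By \eqref{centre}, both $\cZ$ and $\eps\nabla_\xi\cZ$ have integral zero against $e^{u_k}$. These functions are bounded, and on $B_{2r}$
\[
\cZ=Z+O(\eps),\qquad\eps\nabla_\xi\cZ=4y\jb y^{-4}+O(\eps).
\]
By \eqref{resc} and \eqref{point}, the measures $\omega\,dy$ and $2\lambda_kh_k(\xi)e^{u_k}d\mu_\Sigma$ differ by $O(\delta)$ in total variation. Together with the bound on $m$, this gives $\int\zeta(\omega-e^V)=O(\delta)$ for each $\zeta$ in
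\[
\mathcal T=\{1,\ Z,\ y_1\jb y^{-4},\ y_2\jb y^{-4}\}.
\]

Consider the space of continuous functions on $\R^2$ having a limit at infinity. By \eqref{pot} and local elliptic estimates, $\varphi\mapsto\cP(e^V\varphi)+\varphi(\infty)$ is compact on this space. Suppose that $\varphi$ is a fixed point and that $\int\zeta e^V\varphi=0$ for all $\zeta\in\mathcal T$. Then $-\Delta_0\varphi=e^V\varphi$. By stereographic projection $\varphi$ is a first spherical harmonic, that is, a combination of $Z$, $y_1\jb y^{-2}$ and $y_2\jb y^{-2}$. The orthogonality conditions force $\varphi=0$. Compactness therefore yields
\[
\|\varphi\|_\infty\le C\|\varphi-\cP(e^V\varphi)-\varphi(\infty)\|_\infty+C\sum_{\zeta\in\mathcal T}\Big|\int\zeta e^V\varphi\Big|
\]
for every $\varphi$ in the space.

Apply this to $\phi$, using \eqref{phi}. We get $\|\phi\|_\infty\le C(\delta+\|\phi\|_\infty^2)$. Since $\|\phi\|_\infty\to0$, it follows that $\|\phi\|_\infty+\|\omega-e^V\|_*\le C\delta$. The Hardy--Littlewood--Sobolev inequality gives $\|\nabla(v-V)\|_6\le C\delta$. As $\jb y^{-1}\in L^3$, this proves \eqref{lin}.

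\emph{Step 3: Pohozaev identities.} The function $\omega$ is smooth and compactly supported. Symmetrizing the double integrals given by \eqref{resc}, we find $\int\omega\,y\cdot\nabla v=-m^2/4\pi$ and $\int\omega\nabla v=0$. Substituting $\omega=Ke^v-KFe^v$ and integrating by parts gives
\begin{align}
\int KFe^v(y\cdot\nabla v+2)&=\frac{m(m-8\pi)}{4\pi}-\int e^v\,y\cdot\nabla K,\label{P1}\\
\int KFe^v\,\nabla v&=-\int e^v\,\nabla K.\label{P2}
\end{align}
The left side of \eqref{P2} is $O(\sqrt E)$. By Step 1, the right side is $-8\pi\eps(b_k+o(1))+O(\sqrt E)$. This proves the last assertion of the proposition.

Since $y\cdot\nabla V+2=2Z$, it follows from \eqref{lin}, \eqref{resc} and \eqref{point} that the left side of \eqref{P1} is
\[
4\int\cZ f_ke^{u_k}+O(\delta^2).
\]
On the right side, the first term is $O(\delta^2)$. Also
\[
\int|y||\nabla K|e^V\le C\eps+C\|\nabla K_2\|_2\le C\delta,
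\]
so by \eqref{lin} we may replace $e^v$ by $e^V$ at the cost of $O(\delta^2)$. Using $ye^V=-4\nabla\jb y^{-2}$ and \eqref{K}, we obtain
\[
\int e^V\,y\cdot\nabla K=4\int_{B_{2r}}\frac{\eps^2\,\Delta_0(K_1+K_2)}{\eps^2+|x|^2}\,dx=8\pi\big(L_k(\xi)+|\nabla w_1(0)|^2\big)\eps^2\ln\eps^{-1}+O(\delta^2).
\]
Here $K_2$ contributes $O(\eps\sqrt E)$ by the Cauchy--Schwarz inequality. Since $\delta^2\le2\eps^2+2E$ and $\eps^2=o(1/T_k)$,
\[
\int\cZ f_ke^{u_k}=-\frac{2\pi}{T_k}\big(L_k(p_k)+|b_k|^2+o(1)\big)+O(E).
\]
Finally, $\int(1-\cZ^2)e^{u_k}\to\frac{M_k}{8\pi}\int(1-Z^2)e^V=\frac23M_k$. The proposition follows.
\end{proof}

By Lemma \ref{conc}, all possible points $p_k$ lie in a set $\{h_k\ge c\}$ with $c>0$ depending only on $\cA$. Choose $\tilde L_k\in C^\infty(\Sigma)$ equal to $L_k$ on this set, and put
\[
\ell_k=\frac1{M_k}\int\tilde L_ke^{u_k}.
\]
Then $\ell_k\to L_k(p_k)$ in the situation of Proposition \ref{key}.

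\begin{cor}\label{unif}
(a) There are $\tau_0,C>0$ such that \eqref{point} holds, with constants bounded by $C$, for all $u\in\cA$ with $E\le\tau_0$.

(b) For every $\eta>0$ there are $\tau_\eta,C_\eta>0$ such that, for $u\in\cA$ with $E\le\tau_\eta$ and $\eps_k\le\tau_\eta$,
\[
S_k\le-\frac{6\pi}{M_k}(\ell_k-\eta)+C_\eta T_kE.
\]
\end{cor}

\begin{proof}
If either statement failed with threshold $1/n$ and constant $n$ for every $n$, the resulting sequence would contradict Lemma \ref{profile} or Proposition \ref{key}.
\end{proof}

\section{Global convergence}

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Step 1: the growth bound.} By Lemma \ref{decay}, \eqref{Tdot} and Corollary \ref{unif}(b), we have $dT_k/dt\le C+CT_kE$ whenever $t$ and $T_k$ are large. Since $E$ is integrable, Gronwall's inequality gives
\begin{equation}\label{growth}
T_k\le Ct,\qquad\eps_k^{-2}\le Ct\ln t\qquad(t\ge2).
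\end{equation}
The bound on $e^{u_k}$ now follows from Corollary \ref{unif}(a).

\emph{Step 2: bubbles seldom lie where $L_k>0$.} Fix $k$ and $\eta>0$. Let $T_\eta$ be the value of $T_k$ at $\eps_k=\tau_\eta$. We claim that the set
\[
W_{k,\eta}=\{t:\ T_k(t)>T_\eta,\ \ell_k(t)>3\eta\}
\]
has density zero. For large $t$, by $\int f_ke^{u_k}=0$ and Corollary \ref{unif}(a),
\[
\Big|\frac{d\ell_k}{dt}\Big|=\frac1{M_k}\Big|\int\big(\tilde L_k-\tilde L_k(\xi_k)\big)f_ke^{u_k}\Big|\le C\sqrt E\Big(\int D(\cdot,\xi_k)e^{u_k}\Big)^{1/2}\le C\sqrt{E/T_k}.
\]
Put $\Theta=(\ell_k-2\eta)^+$ and $Y=\Theta^2(T_k-T_\eta)^+$. The function $Y$ is locally Lipschitz, and its derivative vanishes almost everywhere on $\{Y=0\}$. For almost every large $t$ with $Y>0$, Corollary \ref{unif}(b) and \eqref{growth} give
\[
\frac{dY}{dt}\le-\frac{6\pi\eta}{M_k}\Theta^2+CT_kE+C\Theta\sqrt{T_kE}\le-\frac{3\pi\eta}{M_k}\Theta^2+CtE,
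\]
with $C$ depending on $\eta$. We have $Y\ge0$, and $\Theta\ge\eta$ on $W_{k,\eta}$. Integrating, and using the integrability of $E$,
\[
|W_{k,\eta}\cap[0,t]|\le C+C\int_0^tsE(s)\,ds=o(t).
\]

\emph{Step 3: choice of times.} For each $n$, the complement of $\bigcup_{k\in I,\,j\le n}W_{k,1/j}$ has density one. It therefore has infinite measure for $dt/(t\ln t)$. As $E$ is integrable, it contains a time $t_n\ge n$ with
\[
E(t_n)\le\frac1{n\,t_n\ln t_n}.
\]
Apply Lemma \ref{conc} to $u(t_n)$. If $I_0=\emptyset$, then $u(t_n)$ is bounded, and the flow converges by Lemma \ref{LS}.

Otherwise let $k\in I_0$. By \eqref{growth}, $E=o(\eps_k^2)$ at the times $t_n$, so $b_k=0$ by Proposition \ref{key}. Thus the limit is a shadow solution. For each $j$, eventually $t_n\notin W_{k,1/j}$, while $T_k(t_n)\to\infty$. Hence $L_k(p_k)=\lim\ell_k(t_n)\le3/j$. This gives (ii).

\emph{Step 4: minimizers.} Suppose that there is no shadow solution as in (ii). Run the flow from a minimizing sequence of admissible data with $M_i=1$. The limits form a minimizing sequence $u^n$ of solutions, for which $E=0$ and $S_k=0$. If $I_0\ne\emptyset$ for this sequence, Proposition \ref{key} gives $b_k=0$ and $L_k(p_k)=0$ for all $k\in I_0$, contrary to our assumption. So a subsequence converges uniformly and in $H^1$ to a minimizer.
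\end{proof}

\section{The lower bound of the functional}

From now on $M_i=1$ and $I_0\ne\emptyset$ is fixed. Put $R_k(p)=\lim_{x\to p}(\Gamma_k(x,p)+2\ln d(x,p))$. For adjacent indices $k\in I_0$ and $j\in I$, write
\[
(H_k,H_j)=4\pi H_j(p_k)-\int Q_kH_j,
\]
whenever $H_j$ is continuous at $p_k$. This expression is symmetric if $j\in I_0$. On configurations, define
\begin{equation}\label{F}
\begin{split}
\cF(p,H)={}&\frac12\sum_{i,j\in I_1}a_{ij}\int\langle\nabla H_i,\nabla H_j\rangle+\sum_{i\in I_1}\Big(\int Q_iG_i-\rho_i\ln\int h_ie^{G_i}\Big)\\
&+\sum_{k,\,k+1\in I_0}(H_k,H_{k+1})+\sum_{k\in I_0}\Big(\int Q_kH_k-4\pi\big(R_k(p_k)+\ln h_k(p_k)+1+\ln\pi\big)\Big).
\end{split}
\end{equation}
This functional is smooth. Since $(a_{ij})_{i,j\in I_1}$ is invertible, $\partial_H\cF=0$ is equivalent to \eqref{S1}. When \eqref{S1} holds,
\begin{equation}\label{gradF}
\nabla_{p_k}\cF=-4\pi b_k.
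\end{equation}
To see this, use $\int\Gamma_k(\cdot,p)(-\Delta\zeta)=4\pi\zeta(p)-\int Q_k\zeta$. It shows that the second and third sums in \eqref{F} contribute $-4\pi\sum_{j\ne k}a_{kj}\nabla H_j(p_k)$. By the symmetry of the Green function, the last sum contributes $-4\pi\nabla(\ln h_k+2H_k+4\ln d(\cdot,p_k))(p_k)$.

The following lemma is a version of the lower bounds in \cite{DJLW,LSW}.

\begin{lem}\label{lower}
Let $(I_0,p,H)$ be a configuration, and let $u^n$ be admissible with unit masses. For $i\in I_1$, suppose that $U_i\to H_i$ uniformly and in $H^1$. For $k\in I_0$, suppose that $e^{u_k}\rightharpoonup\delta_{p_k}$, that $U_k\ge-C$, and that $\nu_k$ is bounded in $L^1$ and tends to $0$ in $L^2_{loc}(\Sigma\setminus\{p_k\})$. Then
\[
J(u^n)=\cF(p,H)+\sum_{k\in I_0}e_k+o(1),
\]
where
\[
e_k=\int|\nabla U_k|^2+\int Q_kH_k-4\pi\ln\int e^{2U_k}+4\pi\big(R_k(p_k)+1+\ln\pi\big).
\]
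Moreover, $\liminf e_k\ge0$.
\end{lem}

\begin{proof}
For $k\in I_0$ we have $\nu_k\rightharpoonup4\pi\delta_{p_k}$, so $U_k\to H_k$ in $L^2$ and in $H^2_{loc}(\Sigma\setminus\{p_k\})$. In terms of $U$,
\[
J=\frac12\sum_{i,j}a_{ij}\int\langle\nabla U_i,\nabla U_j\rangle+\sum_i\Big(\int Q_i(AU)_i-\rho_i\ln\int h_ie^{(AU)_i}\Big).
\]
The terms involving only indices in $I_1$ converge, by dominated convergence. For $k\in I_0$ and $j=k\pm1$,
\[
\int\langle\nabla U_k,\nabla U_j\rangle=\int(\nu_k-Q_k)U_j\to(H_k,H_j).
\]
Away from $p_k$, the function $e^{(AU)_k}$ is bounded and converges almost everywhere to a positive limit. So the concentration of $e^{u_k}$ forces $\int e^{2U_k}\to\infty$, and
\[
\int h_ke^{(AU)_k}=\Big(\big(h_ke^{-H_{k-1}-H_{k+1}}\big)(p_k)+o(1)\Big)\int e^{2U_k}.
\]
Collecting terms gives the expansion.

For the lower bound we use the Carleson--Chang inequality \cite{CC}:
\[
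\ln\Big(\frac1{\pi r^2}\int_{B_r}e^w\Big)\le1+\frac1{16\pi}\int_{B_r}|\nabla w|^2,\qquad w\in H^1_0(B_r).
\]
Take isothermal coordinates at $p_k$ with $\psi(0)=0$, and apply it to $w=2(U_k-\max_{\partial B_r}U_k)^+$. Up to errors that vanish as $n\to\infty$ and then $r\to0$,
\begin{align*}
\int_{B_r}|\nabla U_k|^2-4\pi\ln\int e^{2U_k}&\ge8\pi\ln r-8\pi R_k(p_k)-4\pi(1+\ln\pi),\\
\int_{\Sigma\setminus B_r}|\nabla U_k|^2&=-8\pi\ln r+4\pi R_k(p_k)-\int Q_kH_k.
\end{align*}
The second line is Green's formula for $H_k$. Adding the two lines gives $\liminf e_k\ge0$.
\end{proof}

\section{Test functions and divergent trajectories}

Let $(I_0,p^*,H^*)$ be as in Theorem \ref{thm3}. Put $c_*=\cF(p^*,H^*)$, and take $C_0=c_*+1$ in the definition of $\cA$. In this section $k$ and $l$ range over $I_0$.

By the implicit function theorem, the solutions of \eqref{S1} near $(p^*,H^*)$ form a smooth graph $H=H(p)$. We use isothermal coordinates for $p$, with $p^*=0$. The configuration $(p,H(p)+\varphi)$ then has the coordinate $z=(p,\varphi)$ in a Hilbert space $X$.

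The Hessian of $\cF$ at $0$ is invertible. It is a compact perturbation of a positive definite form, so it has finite index. Points have zero capacity, so the $z$ for which $\varphi$ is smooth and constant near every $p_k^*$ are dense in $X$. We may therefore choose a maximal negative subspace $X^-$ consisting of such $z$. Let $X^+$ be its orthogonal complement with respect to the Hessian. Using \eqref{gradF}, fix $\alpha,r_0>0$ such that, for $|z|\le r_0$:
\begin{itemize}
\item $\cF\le c_*-\alpha|z|^2$ on $X^-$, and $\cF\ge c_*$ on $X^+$;
\item \eqref{S1} holds only if $\varphi=0$;
\item if $\varphi=0$, then $L_k(p_k)+|b_k|^2<0$ for all $k$, and some $b_k\ne0$ unless $p=0$.
\end{itemize}

Embed $\Sigma$ in a Euclidean space, and let $p_k(u)$ be the point of $\Sigma$ nearest to the barycentre of $e^{u_k}$. If $E$ and $\eps_k$ are small, then $p_k(u)$ is well defined, is continuous in $u$, and lies within $C\eps_k$ of $\xi_k$, by Corollary \ref{unif}(a). Put
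\begin{gather*}
\Pi(u)=\big(p(u),\ (U_i)_{i\in I_1}-H(p(u))\big),\\
\cN=\{u\in\cA:\ E\le\tau_0,\ \eps_k\le\tau_0\text{ for all }k,\ |\Pi(u)|\le r_0\}.
\end{gather*}

Consider a sequence in $\cN$ with $\eps_k\to0$ for all $k$. For $i\in I_1$, the function $U_i$ is bounded in $H^1$. By \eqref{uU}, \eqref{point} and Trudinger's inequality, $e^{u_i}$ is bounded in every $L^q$, so $U_i$ is bounded in $W^{2,3/2}$. In view of \eqref{point}, a subsequence satisfies the hypotheses of Lemma \ref{lower}, and $\Pi(u)$ converges along it. If in addition $E\to0$, then Lemma \ref{conc} holds with the given $I_0$, and the limit has $\varphi=0$.

We also need bounds for $S_k$ that are uniform on $\cN$. Decreasing $\tau_0$ and arguing by contradiction from Proposition \ref{key}, we obtain
\begin{equation}\label{two}
c-CT_kE\le S_k\le C+CT_kE\qquad\text{on }\cN.
\end{equation}
In particular $E>0$ on $\cN$, because $E=0$ implies $S_k=0$.

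\begin{lem}\label{confine}
Given $r\in(0,r_0)$ and $\Lambda\ge1$, there is $\tau>0$ with the following property. Suppose that a trajectory has $u(t_0)\in\cN$, that
\[
E,\ |\Pi(u)|,\ \eps_k\le\tau\quad\text{and}\quad T_k\le\Lambda T_l\quad\text{at }t_0\text{ for all }k,l,
\]
and that $\int_{t_0}^{t_1}E\le\tau$. Then on $[t_0,t_1]$ we have $u\in\cN$, $|\Pi(u)|<r$, and
\begin{equation}\label{lineargrowth}
C^{-1}\le\frac{T_k(t)}{T_k(t_0)+t-t_0}\le C.
\end{equation}
\end{lem}

\begin{proof}
For small $\tau$, Lemma \ref{decay} gives $E\le C\tau$ on $[t_0,t_1]$. While $u\in\cN$, \eqref{two} and Gronwall's inequality give \eqref{lineargrowth}. So the $\eps_k$ remain small and mutually comparable, and it suffices to exclude a first time $t'$ with $|\Pi(u)|=r$.

Suppose that such times exist for a sequence of trajectories with $\tau\to0$. As noted above, the $\varphi$-component of $\Pi(u)$ tends to $0$ uniformly on $[t_0,t']$. Thus $|p(t')|\to r$. Let $t''<t'$ be the last time with $|p|=r/2$. Every limit of points $u(t)$ with $t\in[t'',t']$ has some $b_l\ne0$. Since the scales are comparable, the last assertion of Proposition \ref{key} gives
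\[
\eps_k^2\le CE\quad\text{on }[t'',t']\text{ for all }k.
\]

By \eqref{point}, a ball of radius $C\eps_k$ about $p_k(u)$ carries $9/10$ of the mass of $e^{u_k}$. Also $\|e^{u_k(t)}-e^{u_k(s)}\|_1\le\int_s^t\sqrt E$. On a time interval with $\int\sqrt E\le1/10$, the ball belonging to one time therefore carries $8/10$ of the mass at every other time. So on such an interval $\eps_k$ varies by a bounded factor and any two of the balls meet.

Cut $[t'',t']$ into intervals with $\int\sqrt E=1/10$ and one remaining interval. We obtain
\[
|p(t')-p(t'')|\le C\sum_k\Big(\int_{t''}^{t'}\eps_k\sqrt E+\max_{[t'',t']}\eps_k\Big)\le C\int_{t''}^{t'}E+o(1)\to0.
\]
This is a contradiction.
\end{proof}

\begin{lem}\label{test}
For small $\eta>0$ and all sufficiently small $s>0$, there are admissible $u^{z,s}$ with unit masses, depending continuously on $z$ in the disc $\mathcal D=\{z\in X^-:|z|\le\eta\}$, such that uniformly in $z$, as $s\to0$,
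\[
C^{-1}s\le\eps_k\le Cs,\qquad\Pi(u^{z,s})\to z,\qquad J(u^{z,s})\to\cF(z),\qquad E(u^{z,s})\le C\eta^2+o(1).
\]
Here $C$ is independent of $\eta$.
\end{lem}

\begin{proof}
Fix cutoffs $\chi_k$ in the charts, equal to $1$ near $p_k^*$, with disjoint supports for adjacent indices. For $z=(p,\varphi)$ put
\[
U_i=H_i(p)+\varphi_i\quad(i\in I_1),\qquad U_k=\Gamma_k(\cdot,p_k)+\chi_k\ln\frac{|x-p_k|^2}{s^2+|x-p_k|^2}+\text{const}.
\]
The constant makes the mean zero, and it tends to $0$. Let $u^{z,s}$ be $AU$ plus the constants that give unit masses. These functions are smooth, and
\[
\nu_k\,d\mu_\Sigma=\frac{4s^2\chi_k\,dx}{(s^2+|x-p_k|^2)^2}+O(s^2)\,d\mu_\Sigma,
\]
where the error is supported in $\operatorname{supp}\nabla\chi_k$. On $\operatorname{supp}\chi_k$, the density $e^{u_k}$ equals $s^2(s^2+|x-p_k|^2)^{-2}$ times a factor that converges in $C^1$ to a positive function. Elsewhere it is $O(s^2)$. This gives admissibility and the claims about $\eps_k$ and $\Pi$.

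It also shows that $f_k$ is bounded, and uniformly Lipschitz near $p_k$. Since $\int f_ke^{u_k}=0$, we get $f_k(p_k)\to0$, and so $\int f_k^2e^{u_k}\to0$.

Let $i\in I_1$, and let $G^p$ belong to the configuration $(p,H(p))$. Then
\[
\nu_i=\frac{\rho_ih_ie^{G_i^p}}{\int h_ie^{G^p_i}}-\Delta\varphi_i,\qquad G_i^p-C\le u_i\le C.
\]
As $\Delta\varphi_i=0$ near the points $p_k$, the function $f_i$ is bounded. Its pointwise limit is $O(\|\varphi\|_{C^2})=O(\eta)$. Dominated convergence gives the bound on $E$.

Finally, Lemma \ref{lower} applies. Put $a=R_k(p_k)-2\psi(p_k)$, where $e^{2\psi}|dx|^2$ is the metric in the chart. Near $p_k$ we have $U_k=a-\ln(s^2+|x-p_k|^2)+O(|x-p_k|)+o(1)$. Therefore
\begin{gather*}
\int|\nabla U_k|^2=\int(\nu_k-Q_k)U_k=4\pi(a-2\ln s-1)-\int Q_kH_k+o(1),\\
\int e^{2U_k}=(\pi+o(1))\,s^{-2}e^{2a+2\psi(p_k)}.
\end{gather*}
Hence $e_k\to0$. These arguments also apply when $z$ varies along a convergent sequence, which gives the uniformity.
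\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Take $\tau$ from Lemma \ref{confine}, with $r=r_0/2$ and with $\Lambda$ given by the bounds on $\eps_k$ in Lemma \ref{test}. Fix $\eta$ so small that $\alpha\eta^2\le\tau$ and that, for small $s$, every $u^{z,s}$ satisfies the conditions of Lemma \ref{confine} at $t_0=0$.

Put $c_1=c_*-\alpha\eta^2/2$. Let $t(z)\in[0,\infty]$ be the first time at which the trajectory starting from $u^{z,s}$ has $J\le c_1$. For small $s$ we have $J(u^{z,s})\le c_*+\alpha\eta^2/2$ on $\mathcal D$, and $t(z)=0$ on $\partial\mathcal D$. Thus $\int_0^{t(z)}E\le\tau$, and Lemma \ref{confine} applies up to the time $t(z)$.

Suppose that, for a sequence $s\to0$, the time $t(z)$ is finite for all $z\in\mathcal D$. Since $E>0$ on $\cN$, the function $t(z)$ is continuous. Map $z$ to the $X^-$-component of $\Pi(u(t(z)))$. This map is continuous on $\mathcal D$, and on $\partial\mathcal D$ it tends uniformly to the identity as $s\to0$. By Brouwer's theorem it has a zero; if $X^-=\{0\}$, this is trivial. We obtain $u^s\in\cN$ with
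\[
\Pi(u^s)\in X^+,\qquad J(u^s)\le c_1,\qquad\eps_k(u^s)\to0,
\]
the last by \eqref{lineargrowth}. Along a subsequence $\Pi(u^s)\to z_\infty\in X^+$. Lemma \ref{lower} gives $c_1\ge\cF(z_\infty)\ge c_*$, a contradiction.

So some trajectory has $t(z)=\infty$. It stays in $\cN$, and each $T_k$ is comparable to $t$ for large $t$. Since $E$ is integrable, there are $t_n\to\infty$ with $E(t_n)t_n\ln t_n\to0$. At these times $E=o(\eps_k^2)$ for all $k$. By Proposition \ref{key}, every limit of $u(t_n)$ has $b_k=0$ for all $k$, so $\Pi(u(t_n))\to0$. Now apply Lemma \ref{confine} on $[t_n,\infty)$ with $r$ arbitrarily small. It gives $\Pi(u(t))\to0$ as $t\to\infty$. Hence the trajectory tends to $(I_0,p^*,H^*)$.

Finally, by Proposition \ref{key}, for each $\eta'>0$ there is $C$ such that
\[
\big|dT_k/dt+6\pi L_k(p_k^*)\big|\le\eta'+CT_kE\qquad\text{for almost every large }t.
\]
Since $\int_0^tT_kE=o(t)$, it follows that $T_k/t\to-6\pi L_k(p_k^*)$. By \eqref{max},
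\[
\max_\Sigma e^{u_k}\sim\frac1{\pi\eps_k^2}\sim\frac{T_k\ln T_k}{2\pi}\sim-3L_k(p_k^*)\,t\ln t.\qedhere
\]
\end{proof}

\end{document}
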